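\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\core}{core}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\title{A Note on the Biclique Partition Number of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the biclique partition number of $G_{n,p}$ equals $n-\alpha(G_{n,p})$ with high probability whenever $np\to\infty$ and $p\le p_0-\ep$, where $p_0\approx 0.312$. This identity, proposed by Erd\H{o}s for $p=1/2$, was previously known for constant $p<p_0$. Our result settles the case $p\to0$ of a conjecture of Chung and Peng, and it holds even where $\alpha(G_{n,p})$ is not concentrated on a bounded number of values. We also show that the biclique partition number is $n-\Theta(\log n)$ for every constant $0<p<1$. For $p=1/2$ this answers a question of Alon, Bohman and Huang.
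\end{abstract}

\section{Introduction}

A biclique is a complete bipartite graph with two nonempty sides. The biclique partition number $\bp(G)$ is the least number of bicliques whose edge sets partition the edge set of $G$. If $G$ has $n$ vertices and independence number $\alpha(G)$, then stars centered at the vertices outside a maximum independent set give
\[ \bp(G)\le n-\alpha(G). \]
We study when equality holds in the binomial random graph $G_{n,p}$, where $p=p(n)$. An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$.

The subject begins with the theorem of Graham and Pollak \cite{gp} that $\bp(K_n)=n-1$. In the 1980's Erd\H{o}s conjectured that $\bp(G_{n,1/2})=n-\alpha(G_{n,1/2})$ whp (see \cite{krw}). Chung and Peng \cite{cp} proved that $n-\bp(G_{n,p})\le(\log n)^{3+\ep}$ whp for constant $p\le1/2$, and they conjectured that $n-\bp(G_{n,p})=(1+o(1))\alpha(G_{n,p})$ whp for all $p\le 1/2$. Alon \cite{alon} disproved the conjecture of Erd\H{o}s. Alon, Bohman and Huang \cite{abh} then showed that at $p=1/2$ the difference $n-\bp$ exceeds $\alpha$ by a constant factor, and they asked whether it is $O(\alpha)$. Bohman and Hofstad \cite{bhcrit} located the transition. Let $p_0\approx0.312$ be the real root of $4x^3-7x^2+5x-1$. They proved that $n-\bp=\alpha$ whp for constant $p<p_0$, and that $n-\bp=(1+\Theta(1))\alpha$ whp for constant $p\in(p_0,1/2)$.

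Much less has been established for $p\to0$. The strongest results that we know of are due to Alon \cite{alon}. He showed that $n-\bp=\Theta(\alpha)$ whp when $p$ is below a small constant, and for $p=o(n^{-7/8})$ he expressed $\bp$ in terms of induced subgraphs whose components are single vertices and $4$-cycles. Our main result is that the exact identity holds for sparse random graphs unless the average degree is of constant order.

\begin{thm}\label{thm:main}
Let $\ep>0$ and $p=p(n)\le p_0-\ep$.
\begin{itemize}
\item[(i)] If $np\to\infty$ or $np\to0$ then
\[ \lim_{n\to\infty}\PP\big(\bp(G_{n,p})=n-\alpha(G_{n,p})\big)=1. \]
\item[(ii)] If $np\to c\in(0,\infty)$ then $\bp(G_{n,p})=n-(1+o(1))\alpha(G_{n,p})$ whp, but the probability in (i) is bounded away from $1$.
\end{itemize}
\end{thm}

\noindent
In particular, the conjecture of Chung and Peng is true for all $p\le p_0-\ep$. Above $p_0$ we determine the order of $n-\bp$. As far as we know, this is new for every constant $p\ge1/2$.

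\begin{thm}\label{thm:dense}
For every $\ep>0$ there is a constant $C$ such that if $p=p(n)\le1-\ep$ then whp
\[ n-C\alpha(G_{n,p})\le\bp(G_{n,p})\le n-\alpha(G_{n,p}). \]
In particular, $\bp(G_{n,1/2})=n-\Theta(\log n)$ whp.
\end{thm}

For constant $p$ one proves the identity by locating $\alpha(G_{n,p})$ at its first moment threshold and checking that no competing structure exists beyond that threshold. This is not possible for sparse graphs. The independence number falls below its first moment threshold at about $p=n^{-1/2}$, and two-point concentration fails at about $p=n^{-2/3}$ \cite{bhindy,bhgnm}. We must therefore compare two random variables exactly without knowing the value of either one. To do so we use a switching argument and the vertices common to all maximum independent sets. As with the extended independent sets of Bohman and Hofstad \cite{bhgnm}, which are close relatives of the frozen configurations of Ding, Sly and Sun \cite{dss}, a whole cluster of maximum independent sets is treated as a single object.

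\subsection{Cores and rigid graphs}\label{sec:cores}

An extended independent set of order $\alpha$ has $\alpha-r$ isolated vertices together with $2r$ vertices that carry a perfect matching. The isolated vertices are shared by all of the maximum independent sets that it contains, and they are used to control the vertices outside. A similar decomposition holds for an arbitrary family of maximum independent sets, by a lemma of Hajnal \cite{hajnal}, whose proof we include.

\begin{define}
The {\bf core} of a graph $G$, denoted $\core(G)$, is the intersection of all maximum independent sets of $G$.
\end{define}

\begin{lem}[Hajnal]\label{lem:hajnal}
Let $F$ and $U$ be the intersection and the union of a nonempty family of maximum independent sets of $G$. Then no edge joins $F$ to $U$, and $|U\setminus F|\ge2(\alpha(G)-|F|)$.
\end{lem}
\begin{proof}
A vertex of $F$ and a vertex of $U$ lie in a common member of the family, so they are not adjacent. The inequality says that $|F|+|U|\ge2\alpha(G)$, which holds for a family with one member. Suppose we add a new member $I$. The set $(F\setminus I)\cup(I\cap U)$ is independent, so it has at most $|I|$ vertices. Hence $|F\setminus I|\le|I\setminus U|$, and $|F|+|U|$ does not decrease.
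\end{proof}

We now fix our parameters. Suppose $np\to\infty$ and $p\le1/3$, and set
\[ \theta=-\log(1-p)\qquad\text{and}\qquad\lambda=\frac p{1-p}. \]
Let $k$ be the positive real solution of $\theta k/2=\log(en/k)$, and set
\[ z=\frac{en}k,\qquad L=\log z=\frac{\theta k}2,\qquad \eta=L^{-4},\qquad\delta=L^{-3}. \]
Then $(1-p)^k=z^{-2}$. Since $z\log z=e\theta n/2$, both $z$ and $k$ tend to infinity, and $L\le1+\log n$. We call a set of vertices {\bf large} if it has at least $(1-\eta)k$ elements.

\begin{define}
A graph $H$ is {\bf good} if
\begin{itemize}
\item[(G1)] $\alpha(H)\le(1+\eta)k$,
\item[(G2)] any two large independent sets share either at most $\delta k$ or at least $0.95k$ vertices, and
\item[(G3)] for every independent set $F$ with $0.8k\le|F|\le0.9k$, fewer than $1.9(k-|F|)$ vertices outside $F$ have no neighbor in $F$.
\end{itemize}
For an integer $j\ge0$, we say that $H$ is {\bf $j$-rigid} if $H$ is good, $\alpha(H)\ge(1-\eta)k+j$, and any two independent sets of size at least $\alpha(H)-j$ share more than $\delta k$ vertices.
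\end{define}

\noindent
Induced subgraphs of a good graph are good, and a $j$-rigid graph is $i$-rigid for $0\le i\le j$. Condition (G2) is an overlap gap of the kind studied in \cite{ce,gs}. Condition (G3) excludes the analogue of an extended independent set with a large matched part. Informally, a graph is $j$-rigid if one cluster of independent sets beats all others by more than $j$. We have two technical results.

\begin{thm}\label{thm:good}
If $np\to\infty$ and $p\le n^{-1/20}$, then for large $n$ the probability that $G_{n,p}$ is not good is at most $e^{-k/L^4}$.
\end{thm}

\begin{thm}\label{thm:rigid}
If $np\to\infty$ and $p\le n^{-1/20}$, then for large $n$ and all $j\ge0$ the probability that $G_{n,p}$ is $j$-rigid is at most $z^{-4j/5}$.
\end{thm}

Section~\ref{sec:prelim} collects facts about biclique partitions and independent sets. Theorem~\ref{thm:good} is proved in Section~\ref{sec:good} and Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense} by a separate argument that does not use cores.

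\subsection{Discussion}

Here is an informal account of why rigidity matters. The simplest way to beat the bound $n-\alpha$ is to find a set $S$ that induces one $4$-cycle together with isolated vertices and has $|S|-1>\alpha$. If we delete the four edges then $S$ becomes a maximum independent set. Conversely, a set of size $k$ offers $\Theta(k^4)$ places to insert a $4$-cycle, each at a cost of about $p^4$ in probability. This switching bounds the probability of failure by $O(p^4k^4)=O(L^4)$, which is too weak by a polylogarithmic factor.

To gain that factor, observe that the inserted cycle must also destroy every independent set whose size is one less than the maximum. If one of these sets is nearly disjoint from $S$, there are few places to put the cycle. Otherwise the graph is $1$-rigid, and by Theorem~\ref{thm:rigid} this is unlikely. In general each inserted biclique is paid for either by a small intersection or by one unit of rigidity.

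Some questions remain open. We do not treat $p\to p_0$ or $p\to1$. We also do not know whether $(n-\bp(G_{n,1/2}))/\log n$ converges in probability, and the constant that our proof gives in Theorem~\ref{thm:dense} is very large.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and inequalities are asserted for $n$ sufficiently large. We write
\[ \sigma(G)=|V(G)|-\bp(G), \]
so that $\sigma(G)\ge\alpha(G)$. A biclique is {\bf thick} if each side has at least two vertices; otherwise it is a star. For a family $\cB$ of edge-disjoint bicliques, $e(\cB)$ is the total number of edges.

\subsection{Reduced sets}

A biclique partition of $G[S]$ extends to one of $G$ if we add at most one star for each vertex outside $S$. Hence $\sigma(G[S])\le\sigma(G)$. Call $S$ {\bf optimal} if $\sigma(G[S])=\sigma(G)$, and call an optimal set {\bf reduced} if it spans as few edges as possible. Part (a) of the next Lemma is the elimination of stars used in \cite{cp,alon}.

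\begin{lem}\label{lem:reduced}
Let $S$ be a reduced set of $G$, and let $\cB$ be a partition of the edges of $G[S]$ into $r=\bp(G[S])$ bicliques. Let $H$ be obtained from $G$ by deleting these edges.
\begin{itemize}
\item[(a)] Every member of $\cB$ is thick and $|S|=\sigma(G)+r$. If $\sigma(G)>\alpha(G)$ then $r\ge1$.
\item[(b)] We have $\alpha(H)=|S|$, and every member of $\cB$ has all of its vertices in $\core(H)$.
\item[(c)] For each $j\ge1$, every independent set of $H$ of size at least $\alpha(H)-j$ contains an edge of all but at most $j-1$ members of $\cB$.
\end{itemize}
\end{lem}
\begin{proof}
If a member of $\cB$ is a star with center $v$, then $\bp(G[S\setminus\{v\}])\le r-1$. So $S\setminus\{v\}$ is optimal and spans fewer edges than $S$, a contradiction. The rest of (a) is immediate, since $S$ is independent when $r=0$.

Let $J$ be independent in $H$, and let $t(J)\le r$ be the number of members of $\cB$ with an edge inside $J$. Every edge of $G[J]$ is an edge of $G[S]$, so these $t(J)$ members, restricted to $J$, partition the edges of $G[J]$. Therefore
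\begin{equation}\label{eq:J}
|J|-t(J)\le\sigma(G[J])\le\sigma(G)=|S|-r.
\end{equation}
If $|J|-t(J)=|S|-r$ then $J$ is optimal. As $S$ is reduced, $J$ must then contain every edge of $G[S]$.

By (\ref{eq:J}) we have $|J|\le|S|$, and $|J|=|S|$ forces equality in (\ref{eq:J}). Since $S$ is independent in $H$, this proves (b). If $|J|\ge|S|-j$ with $j\ge1$, then (\ref{eq:J}) gives $t(J)\ge r-j$. If $t(J)=r-j$ then equality holds in (\ref{eq:J}), so $t(J)=r$, which is impossible. This proves (c).
\end{proof}

\subsection{Weighted counts of bicliques}

Give a biclique with $i$ edges the weight $\lambda^i$. Let $W(K)$ be the total weight of the thick bicliques whose vertices lie in a fixed set of size $K$. Note that $\lambda\le1/2$.

\begin{lem}\label{lem:weight}
Let $D$ be a subset of a set of $K$ vertices. The thick bicliques on this set that have an edge inside $D$ have total weight at most $(\lambda|D|)^2(\lambda K)^2e^{2\lambda^2K}$. In particular,
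\[ W(K)\le(\lambda K)^4e^{2\lambda^2K}. \]
\end{lem}
\begin{proof}
Choose an edge inside $D$, and then the other vertices of the two sides. If the sides have sizes $a,b\ge2$ then $ab\ge2a+2b-4$. So the total weight is at most
\[ |D|^2\sum_{a,b\ge2}\frac{K^{a-1}K^{b-1}\lambda^{2a+2b-4}}{(a-1)!\,(b-1)!}
=(\lambda|D|)^2(\lambda K)^2\Bigg(\sum_{i\ge0}\frac{(\lambda^2K)^i}{(i+1)!}\Bigg)^2, \]
and the last sum is at most $e^{\lambda^2K}$.
\end{proof}

\begin{lem}\label{lem:gamma}
Suppose $np\to\infty$ and $p\to p_*<p_0$. There is a constant $\gamma\in(0,1/2)$ such that $W(K)\le e^{(1/2-\gamma)\theta K}$ for all $K\ge k/2$. If $p_*=0$, any constant $\gamma\in(0,1/2)$ will do.
\end{lem}
\begin{proof}
If $p_*=0$ then $\lambda\sim\theta\to0$ and $\theta K\ge L\to\infty$, so Lemma~\ref{lem:weight} gives $W(K)\le e^{o(\theta K)}$.

Suppose $p_*>0$. We have $W(K)\le\sum_{2\le a\le b}\binom Ka\binom Kb\lambda^{ab}$. The terms with $a\le\sqrt K$ sum to at most $(K+1)^{\sqrt K}(1+\lambda^2)^K$. Every other term is at most $(K^2\lambda^{\sqrt K})^b\le1$. Thus $W(K)\le(1+\lambda^2)^Ke^{o(K)}$. Finally,
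\[ (1-p)^4\big[(1+\lambda^2)^2-e^{\theta}\big]=p\,(4p^3-7p^2+5p-1). \]
The cubic is increasing, so the right side has a negative limit. Hence $\log(1+\lambda^2)/\theta$ has a limit that is less than $1/2$.
\end{proof}

Let $\mu(t)=\binom nt(1-p)^{\binom t2}$ be the expected number of independent sets of size $t$ in $G_{n,p}$. Let $Y_{K,r}$ count the pairs $S,\cB$ in which $|S|=K$ and $\cB$ is a partition of the edges of $G_{n,p}[S]$ into $r$ thick bicliques. A given pair is counted with probability $(1-p)^{\binom K2}\lambda^{e(\cB)}$, so
\begin{equation}\label{eq:Y}
\EE[Y_{K,r}]\le\mu(K)\frac{W(K)^r}{r!}.
\end{equation}

\subsection{Estimates for $\mu(t)$}

Write $t=xk$, so that $\theta t/2=xL$. From $\binom nt\le(en/t)^t$ we get
\begin{equation}\label{eq:muup}
\log\mu(t)\le t\big((1-x)L-\log x+\theta/2\big)\qquad\text{for }t\ge1.
\end{equation}
For $1\le t\le k$ we have $\binom nt\ge(n-t)^t/t!$ and $t!\le e\sqrt t\,(t/e)^t$, and also $t\log(1-t/n)\ge-2k^2/n\ge-6k/z$. Hence
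\begin{equation}\label{eq:mulow}
\log\mu(t)\ge x(1-x)kL-6k/z-\log(ek)\qquad\text{for }0\le t\le k.
\end{equation}
Next, $\binom{n-t}{t'-i}\le\binom{n-i}{t'-i}=\binom n{t'}\binom{t'}i/\binom ni$. So the expected number of ordered pairs of independent sets of sizes $t$ and $t'$ that share exactly $i$ vertices is at most
\begin{equation}\label{eq:pairs}
\mu(t)\mu(t')\binom ti\binom{t'}i\Big/\mu(i).
\end{equation}
Applying the inequality $\PP(X>0)\ge\EE[X]^2/\EE[X^2]$ to the number of independent sets of size $t$, we obtain
\begin{equation}\label{eq:second}
\PP\big(\alpha(G_{n,p})\ge t\big)\ge\Bigg(\sum_{i=0}^t\binom ti^2\Big/\mu(i)\Bigg)^{-1}.
\end{equation}

When $p\le n^{-1/20}$ we have $k\ge n^{1/20}$. In this range each of $1/z$, $\theta$ and $(\log k)/k$ is $o(L^{-A})$ for every constant $A$. We use this fact without further comment.

\subsection{A lower bound on the independence number}

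We need a slightly sharper form of a theorem of Frieze \cite{frieze}, and we follow his method in the version of \cite[Section 7.1]{jlr}. Talagrand's inequality \cite[Theorem 7.7.1]{as} states the following. Suppose $X$ is a function of independent coordinates, changing one coordinate changes $X$ by at most $1$, and the event $X\ge t$ can always be certified by $t$ coordinates. Then for $u>0$,
\[ \PP(X\le t-u)\,\PP(X\ge t)\le e^{-u^2/(4t)}. \]
This applies to $X=\alpha(G_{n,p})$ if the coordinate of a vertex is the set of its neighbors among earlier vertices.

\begin{lem}\label{lem:alpha}
If $np\to\infty$ and $p\le n^{-1/20}$, then $\alpha(G_{n,p})\ge(1-\eta/2)k$ whp.
\end{lem}
\begin{proof}
Let $t=\lfloor k\rfloor$. For $0\le i\le t$ put $x=i/k$ and $y=\min\{x,1-x\}$. Then $\binom ti\le(e/y)^{yk}$ and $x(1-x)\ge y/2$. The function $2y\log(e/y)-Ly/2$ attains its maximum $2z^{-1/4}$ at $y=z^{-1/4}$. So by (\ref{eq:mulow}) every term of the sum in (\ref{eq:second}) is at most
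\[ \exp\big\{2kz^{-1/4}+6k/z+\log(ek)\big\}. \]
It follows that $\PP(\alpha(G_{n,p})\ge t)\ge e^{-o(\eta^2k)}$. Talagrand's inequality with $u=\eta k/3$ now gives
\[ \PP\big(\alpha(G_{n,p})\le t-\eta k/3\big)\le e^{-\eta^2k/36+o(\eta^2k)}=o(1). \qedhere \]
\end{proof}

\section{First moment: Proof of Theorem~\ref{thm:good}}\label{sec:good}

We treat the three conditions in turn. By (\ref{eq:muup}), the probability that (G1) fails is at most
\[ \mu\big(\lfloor(1+\eta)k\rfloor+1\big)\le\exp\{-k(\eta L-\theta/2)\}\le\exp\{-k/(2L^3)\}. \]

Suppose (G1) holds and (G2) fails. Then there are independent sets of sizes $t,t'\in[(1-\eta)k,(1+\eta)k]$ that share $i$ vertices, where $\delta k<i<0.95k$. By (\ref{eq:muup}), both $\log\mu(t)$ and $\log\mu(t')$ are at most $2\eta kL$. Both $\binom ti$ and $\binom{t'}i$ are at most $(3/\delta)^i$. Using (\ref{eq:mulow}) for $\mu(i)$, the logarithm of (\ref{eq:pairs}) is at most
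\[ 4\eta kL+2i\log(3/\delta)-0.05\,iL+6k/z+\log(ek)\le-\frac{0.04\,k}{L^2}+O\Big(\frac k{L^3}\Big). \]
There are $O(k^3)$ choices of $t,t',i$, so this event has probability at most $\exp\{-0.03k/L^2\}$.

For (G3), let $f=xk$ be an integer with $0.8\le x\le0.9$, and let $m=\lceil1.9(1-x)k\rceil$. Consider the pairs of disjoint sets $F,X$ such that $F$ is independent, $|F|=f$, $|X|=m$, and no edge joins $F$ to $X$. Their expected number is at most $\mu(f)\binom nme^{-\theta fm}$. We have $\log\binom nm\le m(L+O(1))$ and $\theta f=2xL$. By (\ref{eq:muup}), the logarithm of the expected number is therefore at most
\[ kL\big[x(1-x)+1.9(1-x)(1-2x)+o(1)\big]=kL\big[(1-x)(1.9-2.8x)+o(1)\big]\le-0.03\,kL. \]
Summing over $f$ and adding the three bounds proves the Theorem.

\section{Rigidity: Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We first show that if a good graph has only one cluster of maximum independent sets, then most of that cluster is frozen.

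\begin{lem}\label{lem:core}
If $H$ is $0$-rigid then $|\core(H)|\ge0.9k$.
\end{lem}
\begin{proof}
List the maximum independent sets of $H$ as $I_1,I_2,\dots$. They are large, and any two share more than $\delta k$ vertices. By (G2) any two share at least $0.95k$ vertices, so (G1) gives $|I_1\setminus I_m|\le0.1k$ for all $m$. Thus the sets $F_m=I_1\cap\dots\cap I_m$ start with more than $0.9k$ vertices and lose at most $0.1k$ vertices at each step.

If the Lemma fails, then some $F=F_m$ has $0.8k\le|F|<0.9k$. By Lemma~\ref{lem:hajnal}, the number of vertices outside $F$ with no neighbor in $F$ is at least
\[ 2(\alpha(H)-|F|)\ge2(k-|F|)-2\eta k\ge1.9(k-|F|). \]
This contradicts (G3).
\end{proof}

Keep $p$, $k$ and $z$ fixed, and let $R_j$ be the maximum over $n'\le n$ of the probability that $G_{n',p}$ is $j$-rigid. As $R_0\le1$, it suffices to show that $R_j\le z^{-4/5}R_{j-1}$ for $j\ge1$.

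Suppose $H$ is $j$-rigid and $v\in\core(H)$. Then $\alpha(H-v)=\alpha(H)-1$, and this has two consequences. First, $H-v$ is $(j-1)$-rigid. Second, if $I$ is a maximum independent set of $H$, then $I\setminus\{v\}$ is a maximum independent set of $H-v$ and so contains $\core(H-v)$. Hence $v$ has no neighbor in $\core(H-v)$. By Lemma~\ref{lem:core} there are at least $0.9k$ choices for $v$. Taking $H=G_{n',p}$, we conclude that
\[ 0.9k\cdot\PP(H\text{ is $j$-rigid})\le\sum_v\PP\big(H-v\text{ is $(j-1)$-rigid and $v$ has no neighbor in }\core(H-v)\big). \]
The edges at $v$ are independent of $H-v$. If $H-v$ is $(j-1)$-rigid, then its core has at least $0.9k$ vertices, again by Lemma~\ref{lem:core}. So each term of the sum is at most $R_{j-1}(1-p)^{0.9k}=R_{j-1}z^{-1.8}$. Therefore
\[ R_j\le\frac n{0.9k}\,z^{-1.8}R_{j-1}=\frac{z^{-0.8}}{0.9e}\,R_{j-1}\le z^{-4/5}R_{j-1}, \]
which completes the proof.

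\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $G=G_{n,p}$. By passing to subsequences, we may assume that $p\to p_*<p_0$ and that one of the following three cases holds for all $n$.

\subsection{$np\to\infty$ and $p\le n^{-1/20}$}

We first check that whp every reduced set of $G$ has fewer than $2k$ vertices. For $K\ge2k$, the bound (\ref{eq:muup}) gives $\mu(K)\le\exp\{-\theta K^2/4+\theta K/2\}$, and Lemma~\ref{lem:gamma} gives $W(K)\le e^{\theta K/20}$. Since $\theta K\ge4L\to\infty$, it follows from (\ref{eq:Y}) that
\[ \sum_{K\ge2k}\sum_{r=0}^K\EE[Y_{K,r}]\le\sum_{K\ge2k}\exp\Big\{1-\frac{\theta K^2}5+\frac{\theta K}2\Big\}=o(1). \]
Lemma~\ref{lem:reduced}(a) now gives the assertion.

Let $\cH$ be the set of graphs $H$ on the vertex set of $G$ with $(1-\eta/2)k\le\alpha(H)\le2k$. Call a nonempty family $\cB$ of edge-disjoint thick bicliques {\bf admissible} for $H$ if all vertices of its members lie in $\core(H)$ and it satisfies statement (c) of Lemma~\ref{lem:reduced}. Set
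\[ w(H)=\sum_{\cB\text{ admissible for }H}\lambda^{e(\cB)}. \]

Consider an outcome $G_0$ with $\sigma(G_0)>\alpha(G_0)\ge(1-\eta/2)k$ in which every reduced set has fewer than $2k$ vertices. Lemma~\ref{lem:reduced} gives a graph $H$ and a family $\cB$ that is admissible for $H$. We have $H\in\cH$, because $\alpha(H)=|S|\ge\sigma(G_0)$. The pair $H,\cB$ determines $G_0$, and $\PP(G=G_0)=\lambda^{e(\cB)}\PP(G=H)$. Summing over $G_0$ and applying Lemma~\ref{lem:alpha}, we obtain
\begin{equation}\label{eq:switch}
\PP\big(\sigma(G)>\alpha(G)\big)\le o(1)+\sum_{H\in\cH}\PP(G=H)\,w(H).
\end{equation}

It remains to bound $w(H)$. Note that $\lambda k=O(L)$ and $\lambda^2k=o(1)$. By Lemma~\ref{lem:weight}, the thick bicliques on a set of at most $2k$ vertices have total weight at most
\[ W_0:=(2\lambda k)^4e^{4\lambda^2k}=O(L^4), \]
and those with an edge inside a given subset of size at most $\delta k$ have total weight at most
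\[ W_1:=(\lambda\delta k)^2(2\lambda k)^2e^{4\lambda^2k}=O(L^{-2}). \]
Set $m=\lfloor\eta k/2\rfloor$. We split $\cH$ into two parts.

\medskip\noindent
{\bf Case 1.} $H$ is not good, or $H$ is $m$-rigid.

Every member of an admissible family lies in $\core(H)$, so $w(H)\le e^{W_0}$. By Theorems~\ref{thm:good} and~\ref{thm:rigid}, these graphs contribute at most
\[ e^{W_0}\big(e^{-k/L^4}+z^{-4m/5}\big)=o(1) \]
to (\ref{eq:switch}), since $k\ge n^{1/20}$ and $L\le1+\log n$.

\medskip\noindent
{\bf Case 2.} $H$ is good and is not $m$-rigid.

Let $j\le m$ be the least nonnegative integer such that $H$ is not $j$-rigid. Since $\alpha(H)\ge(1-\eta)k+m$, there are independent sets $J,J'$ of size at least $\alpha(H)-j$ with $|J\cap J'|\le\delta k$, and both are large. Fix a maximum independent set $I$. If $J$ and $J'$ each shared at least $0.95k$ vertices with $I$, then (G1) would give $|J\cap J'|\ge0.8k$. So by (G2) we may assume that $D=I\cap J$ has at most $\delta k$ vertices.

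Let $\rho=\max\{j-1,0\}$, and let $\cB$ be admissible for $H$. All members of $\cB$ lie in $I$. If $j=0$ then $J$ is a maximum independent set, so all members lie in $J$ as well. If $j\ge1$ then all but at most $j-1$ members have an edge inside $J$. In both situations, at most $\rho$ members of $\cB$ have no edge inside $D$. Furthermore, $H$ is $i$-rigid for $1\le i\le\rho$. As the empty family is not admissible, we have
\[ w(H)\le e^{W_1}\sum_{i=0}^\rho\frac{W_0^i}{i!}-1\le e^{W_1}\Bigg(1+\sum_{i\ge1}\mathbf 1_{\{H\text{ is $i$-rigid}\}}\frac{W_0^i}{i!}\Bigg)-1. \]
The last expression is nonnegative for every graph $H$, so the contribution of this case to (\ref{eq:switch}) is at most its expected value. By Theorem~\ref{thm:rigid}, this is at most
\[ \exp\big\{W_1+z^{-4/5}W_0\big\}-1=O(L^{-2}). \]

\medskip
Both contributions tend to $0$, so $\sigma(G)=\alpha(G)$ whp.

\subsection{$p>n^{-1/20}$}

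In this range a direct comparison of thresholds works. This is the strategy of \cite{bhcrit}, where the case of constant $p$ was proved. Here $k\le n^{0.06}$ and $z\ge n^{0.94}$. Take $\gamma$ from Lemma~\ref{lem:gamma}, and let $t$ be the largest integer with $\mu(t)\ge z^\gamma$. By (\ref{eq:muup}) and (\ref{eq:mulow}) we have $t\sim k$, so $t^2\le n^{0.13}$.

We first show that $\alpha(G)\ge t$ whp. For $1\le i\le3k/4$,
\[ \mu(i)\ge\big((n/k)e^{-\theta i/2}\big)^i\ge(z^{1/4}/e)^i\ge n^{0.2i}. \]
For $3k/4<i<t$ we have $\mu(i)/\mu(i+1)\ge e^{\theta i}/n\ge z^{3/2}/n\ge n^{0.4}$. Hence the sum in (\ref{eq:second}) is at most
\[ 1+\sum_{i\ge1}\big(t^2n^{-0.2}\big)^i+\frac1{\mu(t)}\sum_{i\ge0}\big(t^2n^{-0.4}\big)^i=1+o(1), \]
and the assertion follows.

If $\sigma(G)>\alpha(G)\ge t$, then by Lemma~\ref{lem:reduced}(a) we have $Y_{K,r}>0$ for some $K,r$ with $1\le r\le u$, where $u=K-t-1$. Since $\mu(i+1)/\mu(i)\le(n/t)e^{-\theta i}$ for $i\ge t$, and $(n/t)e^{-\theta t/2}=z^{o(1)}$, we have
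\[ \mu(K)\le\mu(t+1)\Big(\frac nt\,e^{-\theta(t+K)/2}\Big)^u\le z^\gamma\big(z^{o(1)}e^{-\theta K/2}\big)^u. \]
Now apply (\ref{eq:Y}) and Lemma~\ref{lem:gamma}, noting that $\theta K\ge\theta t=(2+o(1))L$. This gives
\[ \sum_{u\ge1}\sum_{r=1}^u\EE[Y_{t+1+u,\,r}]\le\sum_{u\ge1}e\,z^\gamma\big(z^{-2\gamma+o(1)}\big)^u=o(1). \]
So $\sigma(G)=\alpha(G)$ whp.

\subsection{$np\to c<\infty$}

Let $S$ be a reduced set. Every vertex that is not isolated in $G[S]$ belongs to a thick biclique, and hence to a $4$-cycle. So if $Q$ vertices of $G$ lie on $4$-cycles, then
\[ \alpha(G)\le\sigma(G)\le|S|\le\alpha(G)+Q. \]
We have $\EE[Q]=O((np)^4)$. If $c=0$ then $Q=0$ whp, which completes the proof of (i).

If $c>0$ then whp $Q\le\log n$ and $G$ has $\Omega(n)$ isolated vertices, so $\sigma(G)=(1+o(1))\alpha(G)$. On the other hand, the method of moments shows that the number of components of $G$ that are $4$-cycles converges to a Poisson variable with mean $c^4e^{-4c}/8$. Both $\sigma$ and $\alpha$ are additive over components, and $\sigma(C_4)=3>\alpha(C_4)$. So any such component forces $\sigma(G)>\alpha(G)$. This proves (ii).

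\section{Regarding dense graphs: Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We may assume $\ep\le1/4$. By Theorem~\ref{thm:main} and passage to subsequences, we may also assume $\ep\le p\le1-\ep$. The Theorem follows from the next Lemma.

\begin{lem}\label{lem:nothick}
There are constants $c>0$ and $K_0$, depending only on $\ep$, with the following property. If $\ep\le p\le1-\ep$ and $K\ge K_0$, then the probability that the edges of $G_{K,p}$ can be partitioned into at most $K$ thick bicliques is at most $e^{-cK^2}$.
\end{lem}

Indeed, the sum of $n^Ke^{-cK^2}$ over $K\ge(2/c)\log n$ is $o(1)$. So by Lemma~\ref{lem:reduced}(a), whp a reduced set $S$ of $G_{n,p}$ satisfies $\sigma(G_{n,p})\le|S|\le(2/c)\log n$. Also $\alpha(G_{n,p})$ stochastically dominates $\alpha(G_{n,1-\ep})$, which is $\Theta(\log n)$ whp \cite{be}.

As in the work of Chung and Peng \cite{cp}, we prove the Lemma by finding edges that the bicliques cannot cover. We need two standard tools. Harris's inequality says that decreasing events in $G_{K,p}$ are positively correlated. The bounded differences inequality \cite{mcd} says that if $X$ is a function of $N$ independent coordinates, each of which can change $X$ by at most $h$, then $\PP(X\le\EE[X]-u)\le\exp\{-2u^2/(Nh^2)\}$.

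\begin{proof}[Proof of Lemma~\ref{lem:nothick}]
Set $\kappa=\ep e^{-2/\ep^3}/8$. Choose an integer $a\ge2$ with $\log(2ea)/a\le\ep\kappa/2$, and set $\Delta=\lceil a^2/\kappa\rceil$. Write the sides of a thick biclique as $A,B$ with $2\le|A|\le|B|$. Call the biclique {\bf wide} if $|A|>a$, and {\bf narrow} otherwise. We deal with the bicliques of a partition in three groups.

\medskip\noindent
{\bf Wide bicliques.} In a family of edge-disjoint wide bicliques,
\[ \sum(|A|+|B|)\le\frac2a\sum|A||B|\le\frac{K^2}a. \]
Such a family with at most $K$ members is described by two $K\times K$ incidence matrices that contain at most $K^2/a$ ones in total. So there are at most $(2ea)^{K^2/a}$ of these families. The probability that $G_{K,p}$ contains one with at least $\kappa K^2$ edges is therefore at most
\begin{equation}\label{eq:wide}
(2ea)^{K^2/a}(1-\ep)^{\kappa K^2}\le e^{-\ep\kappa K^2/2}.
\end{equation}

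\medskip\noindent
{\bf Narrow bicliques with a hub.} Given a partition into at most $K$ thick bicliques, call a vertex a {\bf hub} if it lies in the side $A$ of more than $\Delta$ narrow members. There are at most $aK/\Delta$ hubs. The narrow members whose side $A$ contains a fixed hub have pairwise disjoint sides $B$, as they are edge-disjoint. So together they have at most $aK$ edges. Thus the narrow members with a hub in $A$ cover at most $a^2K^2/\Delta\le\kappa K^2$ edges.

\medskip\noindent
{\bf The remaining bicliques.} Their sides $A$ form a list $\cA$ of at most $K$ sets, each of size between $2$ and $a$, such that every vertex lies in at most $\Delta$ entries of the list. There are at most $(K+1)^{aK}$ lists with these properties. Fix one of them.

Call an edge $uv$ {\bf stranded} if there is no $A\in\cA$ that contains exactly one of $u,v$ and lies in the neighborhood of the other. Let $X_\cA$ be the number of stranded edges. The remaining bicliques cannot cover a stranded edge. So if the partition exists and the event in (\ref{eq:wide}) does not occur, then $X_\cA\le2\kappa K^2$ for some list $\cA$.

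We now estimate $\EE[X_\cA]$. For each vertex $u$ let
\[ \pi(u)=\prod_{A\in\cA:\,u\in A}\big(1-p^{|A|-1}\big). \]
Suppose $u\in A$ and $v\notin A$. The event that $v$ is not adjacent to all of $A\setminus\{u\}$ is decreasing, does not involve the pair $uv$, and has probability $1-p^{|A|-1}$. By Harris's inequality, $uv$ is a stranded edge with probability at least $p\,\pi(u)\pi(v)$. For $i\ge2$ we have $-\log(1-p^{i-1})\le p^{i-1}/\ep$ and $ip^{i-1}\le(1-p)^{-2}\le\ep^{-2}$. Hence
\[ -\sum_u\log\pi(u)\le\sum_{A\in\cA}\frac{|A|\,p^{|A|-1}}\ep\le\frac K{\ep^3}. \]
Jensen's inequality gives $\sum_u\pi(u)\ge Ke^{-1/\ep^3}$, and so for large $K$
\[ \EE[X_\cA]\ge\frac\ep2\Big(K^2e^{-2/\ep^3}-K\Big)\ge3\kappa K^2. \]

Changing the status of one pair $xy$ affects only that pair, the pairs $xy'$ with $y'$ and $y$ in a common entry of $\cA$, and the pairs $x'y$ with $x'$ and $x$ in a common entry of $\cA$. So it changes $X_\cA$ by at most $1+2a\Delta$. By the bounded differences inequality, the probability that $X_\cA\le2\kappa K^2$ for some list $\cA$ is at most
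\[ (K+1)^{aK}\exp\Big\{-\frac{4\kappa^2K^2}{(1+2a\Delta)^2}\Big\}. \]
Adding this to (\ref{eq:wide}) completes the proof.
\end{proof}

\end{document}
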